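\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,mathtools,booktabs,hyperref}

\newcommand{\X}{\mathrm{X}}
\newcommand{\Y}{\mathrm{Y}}
\newcommand{\bx}{\,\square\,}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rh}{\hat R}
\newcommand{\tl}[1]{\mathrm{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{assumption}[theorem]{Assumption}

\title{A Short Proof and a Correction of the\\ Classification of Long-Refinement Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph on $n$ vertices is a long-refinement graph if Colour Refinement needs $n-1$ iterations on it. Kiefer and de Mel gave a classification of such graphs with maximum degree at most $4$, based on a long case analysis.

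We give a short, self-contained derivation of the classification. It confirms their results for maximum degree at most $3$ and for the degree set $\{1,4\}$. For the degree sets $\{2,4\}$ and $\{3,4\}$, their lists turn out to be incomplete, and we determine the full ones. Altogether there are $15$ infinite families and $40$ further graphs.

The proof runs the algorithm backwards, using a criterion that is both necessary and sufficient and that takes one subtraction per step. It divides each graph into a bounded head and a path-like tail, and analyses the tail once for all heads.
\end{abstract}

\section{Introduction}

Colour Refinement starts with all vertices of a graph in one class and repeatedly separates vertices that have different numbers of neighbours in some class. It is a basic component of isomorphism solvers \cite{MP14}, and it describes the power of two-variable counting logic \cite{CFI92,IL90} and of graph neural networks \cite{Morris19}. Its number of iterations corresponds to quantifier depth in the logic and to the number of layers in the network.

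Every iteration that changes the partition creates a new class, so there are at most $n-1$ such iterations on $n$ vertices. Graphs that attain this bound are called \emph{long-refinement graphs}. Krebs and Verbitsky came within $O(\sqrt n)$ of the bound \cite{KV15}, and G\"odicke found long-refinement graphs of orders $10$, $11$ and $12$ \cite{God15}. Kiefer and McKay constructed infinite families with degrees $2$ and $3$ \cite{KM20}. Kiefer and de Mel then showed that these families are exhaustive for those degrees, and stated a classification for maximum degree at most $4$ \cite{KdM25}.

\paragraph*{Our Contribution}
We give a simpler proof of the classification for maximum degree at most $4$. It uses no earlier results and no computer search. The statement needs a correction: Theorems 7.4 and 7.5 of \cite{KdM25}, which concern the degree sets $\{2,4\}$ and $\{3,4\}$, omit some graphs. For instance, there are $19$ long-refinement graphs with degrees $2$ and $4$, whereas $12$ are listed there. Section~\ref{sec:class} contains an omitted graph that is easy to check directly. The other parts of their classification follow from our theorem as stated.

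The outline of the argument comes from earlier work. The chain of pairs and its encoding by strings are due to Kiefer and McKay. Working backwards through the iterations appears in \cite{God15} and is the method of \cite{KdM25}. The necessity part of our Lemma~\ref{lem:rule} is in essence \cite[Lemma 4.4]{KdM25}, and our two folds correspond to the two symmetries found in Section~5 of that paper. The patterns of period one and three in Lemma~\ref{lem:tail} occur in its Lemmas 6.4 and 6.5.

The simplification has three sources.
\begin{itemize}
\setlength\itemsep{0em}
\item We use the backward step as an exact criterion on formal sums. One calculation then decides both existence and non-existence, and parity alone forces most steps.
\item Once a vertex has all its neighbours in its own class, the rest of the process is trivial (Lemma~\ref{lem:absorb}). This settles most small cases at once.
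\item The unbounded part of the graph meets the rest through one edge pattern with few parameters. We treat it in a single lemma, whereas \cite{KdM25} returns to its possible ends in each subcase.
\end{itemize}

\paragraph*{Further Related Work}
The paper \cite{KdM25} also shows that no two graphs of order $n\ge3$ need $n-1$ iterations to be distinguished. That short argument is independent of the classification, and we do not revisit it. For the $2$-dimensional Weisfeiler--Leman algorithm, the trivial quadratic bound on the iteration number is far from tight. It was lowered to $O(n\log n)$ in \cite{LPS19} and recently to $5(n-1)$ by D\"oring and Neuen \cite{DN26}, which matches F\"urer's linear lower bound \cite{Fur01} up to a constant factor.

\section{Overview of Results and Methods}

Read backwards, a run of Colour Refinement on a long-refinement graph merges two classes at a time. After each merge, the difference between the neighbourhoods of the two merged classes names the two classes to be merged next (Section~\ref{sec:cr}). The first merges produce a chain of pairs, and the following ones fold this chain twice (Section~\ref{sec:rev}). What remains is a path of classes, the \emph{tail}, attached to a small \emph{head}. Section~\ref{sec:max4} determines the possible tails and then the possible heads.

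We describe the graphs by a variant of the strings of \cite{KM20}. Our letters record edges instead of degrees.

\begin{notation}\label{not:strings}
Consider a string of length $m$ over $\{0,1,\X,\Y\}$ with exactly two letters from $\{\X,\Y\}$, in positions $a$ and $b$, where $3\le a<b$. Its graph has a \emph{pair} $P_i=\{u_i,v_i\}$ for each position $i$ and contains the paths $u_1\dots u_m$ and $v_1\dots v_m$. The vertex $u_1$ is \emph{joined} to $P_a$, that is, adjacent to both its vertices, and $v_1$ is joined to $P_b$. Further edges and vertices are specified as follows.
\begin{itemize}
\setlength\itemsep{0em}
\item If the $i$-th letter is $1$ or $\Y$, then $P_i$ has a \emph{rung}, the edge $u_iv_i$.
\item If two non-consecutive letters carry the same mark $*$ or $\dagger$, their pairs form a \emph{bridge}: all four edges between them are present.
\item Any other subscript names an additional vertex, joined to each pair that carries it. Edges between additional vertices are listed after a semicolon.
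\end{itemize}
\end{notation}

\subsection{The Classification for Small Degrees}

A \emph{head} is a string with two boxes. To combine it with a \emph{tail}, fill the boxes as in Table~\ref{tab:tails}. For example, the head $0\bx\X1\X\bx$ and the tail $\tl{I}(1)$ give $0\,1001\,\X1\X\,11$.

\begin{theorem}\label{thm:main}
The long-refinement graphs with at least two vertices and maximum degree at most $4$ are exactly the following:
\begin{itemize}
\setlength\itemsep{0em}
\item the combinations of a head and a tail from the same line of Table~\ref{tab:heads}, which form $15$ infinite families (lines 1 and 2) and $21$ individual graphs (lines 3 to 5);
\item the $19$ graphs in Table~\ref{tab:rest}.
\end{itemize}
These graphs are pairwise non-isomorphic.
\end{theorem}

\begin{table}[htbp]
\centering
\begin{tabular}{llll}
\toprule
tail & first box & second box & further edges\\
\midrule
$\tl{I}(w)$ & $w\,00\,\bar w$ & $w\,1$ & \\
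$\tl{II}(w)$ & $w\,0\,\bar w$ & $w$ & $s$ is joined to $P_m$\\
$\tl{III}(w)$ & $w\,1_s\,\bar w$ & $w$ & $s$ is joined to $P_m$\\
$\tl{IV}(w\eps)$ & $w\,\eps_s\,0_\dagger\,\eps_s\,\bar w$ & $w\,\eps_\dagger$ & \\
$\tl{V}$ & $0_\tau$ & $\emptyset$ & $s$ is joined to $P_m$ and adjacent to $\tau$\\
\bottomrule
\end{tabular}
\caption{Tails. Here $w\in\{0,1\}^*$ has reverse $\bar w$, $\eps\in\{0,1\}$, and $\emptyset$ is the empty word.}\label{tab:tails}
\end{table}

\begin{table}[htbp]
\centering\small
\begin{tabular}{clll}
\toprule
line & heads & tails & degrees\\
\midrule
1 & $0\bx1\X\X1\bx$,\quad $0\bx\X1\X\bx$,\quad $011\bx\X\X\bx$ & $\tl{I}(1^h)$, $\tl{II}(1^h)$ & $2,3$\\
  & & $\tl{III}(1^h)$, $\tl{IV}(1^h0)$ & $3,4$\\
\midrule
2 & $0\bx1\X0\X1\bx$,\quad $0\bx\X0_\sigma\X\bx$,\quad $0011\bx\X\X\bx$ & $\tl{I}((011)^h)$ & $2,3$\\
\midrule
3 & $1\bx0_*\Y\Y0_*\bx$,\quad $1\bx1_\sigma\Y\Y1_\sigma\bx$,\quad $1\bx\X_\sigma\X_\sigma\bx$ & $\tl{I}(\emptyset)$, $\tl{II}(\emptyset)$ & $2,4$\\
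\midrule
4 & $1\bx0_*\Y0\Y0_*\bx$,\quad $1\bx\Y1_\sigma\Y\bx$, & $\tl{I}(\emptyset)$, $\tl{III}(0)$, $\tl{IV}(01)$ & $2,4$\\
  & $(0_\sigma\bx\Y0_{\xi\eta}\Y\bx;\ \sigma\zeta,\sigma\eta,\zeta\eta)$ & & \\
\midrule
5 & $1\bx0_*\Y1\Y0_*\bx$, & $\tl{V}$, $\tl{III}(1)$, $\tl{IV}(11)$ & $3,4$\\
  & $(0_\sigma\bx\Y0_{\xi\eta}\Y\bx;\ \sigma\zeta,\sigma\eta,\zeta\eta,\xi\zeta)$ & & \\
\bottomrule
\end{tabular}
\caption{Heads and the tails that fit them, where $h\ge0$.}\label{tab:heads}
\end{table}

\begin{table}[htbp]
\centering\small
\begin{tabular}{clcl@{\qquad}clcl}
\toprule
 & string & order & degrees & & string & order & degrees\\
\midrule
(a) & $01\Y0_*\Y10_*$ & 14 & $3,4$ & (c) & $11\X1\Y$ & 10 & $3,4$\\
 & $00_\sigma\Y0_*\Y0_\sigma0_*$ & 15 & $3,4$ & & $0_\tau1\X0_\tau\Y$ & 11 & $3,4$\\
 & $1\eps0_\dagger\Y0_*\Y0_\dagger\eps1_*$ & 18 & $2+\eps,4$ & & $0_\eta1_\sigma1_s\Y1\Y_s;\ \sigma\eta$ & 15 & $3,4$\\
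 & $1\eps1_\sigma\Y0_*\Y1_\sigma\eps1_*$ & 19 & $2+\eps,4$ & & $0_\eta0_{\sigma s}0_*\X_s1\X_*;\ \sigma\eta$ & 15 & $3,4$\\
\midrule
(b) & $00_\sigma\Y\Y1_\sigma$ & 11 & $3,4$ & (d) & $010_*\Y\X_*$ & 10 & $3,4$\\
 & $10_*\X\X1_*$ & 10 & $3,4$ & & $0011\X\Y$ & 12 & $2,3$\\
 & $10_*\Y\eps\Y1_*$ & 12 & $2+\eps,4$ & & $00_\sigma11\X\Y$ & 13 & $2,3$\\
 & $10_*\Y1_\sigma\Y1_*$ & 13 & $2,4$ & & $00_\sigma11\X\Y;\ \sigma\tau$ & 14 & $1,3$\\
\bottomrule
\end{tabular}
\caption{The remaining graphs, where $\eps\in\{0,1\}$.}\label{tab:rest}
\end{table}

\section{Preliminaries}

Graphs are finite, simple and undirected. Throughout, $G$ has vertex set $V$ with $n=|V|\ge2$. The \emph{row} of a vertex $v$ \emph{modulo} a partition $\pi$ of $V$ is the formal sum
\[N(v)=\sum_{C\in\pi}(\text{number of neighbours of $v$ in $C$})\cdot C.\]
Its coefficients add up to the degree of $v$. Rows that agree modulo $\pi$ also agree modulo every coarser partition. If all vertices of a set $A$ have the same row, we write $N(A)$ for it and speak of the degree of $A$.

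A \emph{single} is a class with one vertex, and we identify it with that vertex. A part of the row of a vertex in a class $C$ is \emph{loose} if it is a multiple of $C$ plus a sum of distinct singles. The symbol $e(A)$ always stands for a loose part of $N(A)$. A vertex set is \emph{closed} if no edge leaves it.

\section{Colour Refinement}\label{sec:cr}

\begin{definition}
Let $\pi^0=\{V\}$, and let $\pi^{i+1}$ be the partition of $V$ according to the rows modulo $\pi^i$. The graph $G$ is a \emph{long-refinement graph} if $\pi^i$ has exactly $i+1$ classes for $0\le i\le n-1$.
\end{definition}

By induction, $\pi^{i+1}$ refines $\pi^i$, so this is the usual algorithm on an uncoloured graph.

A \emph{merge sequence} starts from the partition into singles and unites two classes at a time until it reaches $\{V\}$. When $A$ and $B$ have just been merged, pick $v\in A$ and $w\in B$ and define the \emph{difference}
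\[\Delta(A,B)=N(v)-N(w)\qquad\text{modulo the new partition.}\]
The sequence is \emph{valid} if the last difference is non-zero and every other difference is a non-zero multiple of $A'-B'$, where $A'$ and $B'$ are the classes merged next.

\begin{lemma}\label{lem:rule}
A graph is a long-refinement graph if and only if it has a valid merge sequence. In that case, the sequence is $\pi^{n-1},\dots,\pi^0$.
\end{lemma}

\begin{proof}
Write a merge sequence as $\rho^{n-1},\dots,\rho^0$, and let $\Delta_i$ be the difference of the merge that creates $\rho^i$. Validity means that each $\Delta_i$ is non-zero and, for $i\ge1$, vanishes modulo $\rho^{i-1}$. For a long-refinement graph, this holds with $\rho^i=\pi^i$ by definition.

Conversely, let the sequence be valid. By downward induction on $i\geq 1$, vertices in one class of $\rho^i$ have equal rows modulo $\rho^{i-1}$: old classes inherit the property, and the new class has it because $\Delta_i$ vanishes modulo $\rho^{i-1}$. Hence, if $\pi^i=\rho^i$, then $\pi^{i+1}$ is $\rho^i$ or $\rho^{i+1}$. As $\Delta_i\ne0$, it is $\rho^{i+1}$.
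\end{proof}

From now on we follow a valid merge sequence. The class created most recently is the \emph{newest} class, and the two classes it came from are its \emph{parts}. \textbf{A name given to a class continues to denote the class that contains it}, and rows are taken modulo the current partition. For example, once $A$ and $B$ are merged, $A+B$ and $2A$ are the same sum. We use three consequences of Lemma~\ref{lem:rule}, mostly without comment.
\begin{itemize}
\item[(F1)] Except at the last merge, the difference is \emph{admissible}: it has one positive and one negative class, with coefficients of equal absolute value. These classes are merged next. In particular, merged classes have equal degrees, except at the last merge, where the degrees differ.
\item[(F2)] Both parts of the newest class, and all other classes, have well-defined rows. So a single adjacent to one of them is adjacent to all of its vertices.
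\item[(F3)] A closed union of classes that contains the newest class equals $V$, since all later merges stay inside it. Thus its vertices do not all have the same degree.
\end{itemize}

\section{Reverse-Engineering the Pairs and the Two Folds}\label{sec:rev}

\begin{assumption}
In this section and the next, $G$ is a long-refinement graph of maximum degree at most $4$.
\end{assumption}

\begin{lemma}[cf.\ \cite{KM20,KdM25}]\label{lem:ladder}
The graph $G$ has the form described in Notation~\ref{not:strings}. The first merges create $P_m,\dots,P_1$, and the next one unites $P_a$ and $P_b$.
\end{lemma}

\begin{proof}
Graphs on two vertices are regular, so $n\ge3$ and not every merge unites two singles. Let the first $m$ merges do so, but not the next, and call the resulting classes $P_m,\dots,P_1$ in order of creation. We can label $P_i=\{u_i,v_i\}$ so that $\Delta(u_i,v_i)=u_{i-1}-v_{i-1}$ for $i\ge2$. Then the edges between $P_{i-1}$ and $P_i$ are $u_{i-1}u_i$ and $v_{i-1}v_i$, and each vertex outside $P_{i-1}\cup\dots\cup P_m$ is adjacent to both or neither of $u_i,v_i$. So for $j\ge i+2$, each vertex of $P_i$ has $0$ or $2$ neighbours in $P_j$. If $i\ge2$, this number is the same for $u_i$ and $v_i$, because $P_j$ does not occur in $\Delta(u_i,v_i)$.

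In $\Delta(u_1,v_1)$, therefore, $P_1$ and $P_2$ have coefficient $0$, other pairs have $0$ or $\pm2$, and singles have $0$ or $\pm1$. The next merge involves a pair, so $\Delta(u_1,v_1)=\pm2(P_a-P_b)$ with $3\le a<b$. Swapping all labels if necessary makes the sign positive.
\end{proof}

The degree bound shows that no pair has two bridges, that $P_1$ and $P_a$ have none, and that $P_b$ has none unless $b=m$. The two folds rest on the following parity observation. For $i\ge2$, a pair $P_j\ne P_i$ has an odd coefficient in $N(P_i)$ exactly if $j=i\pm1$, or if $j=1$ and $i\in\{a,b\}$.

Put $\ell=\min\{a-1,m-b\}$ and $Q_j=P_{a-j}\cup P_{b+j}$ for $0\le j\le\ell$. The two possible bridges $P_{a-j}P_{b+j+1}$ and $P_{b+j}P_{a-j-1}$ between $Q_j$ and $Q_{j+1}$ are called \emph{crossing}.

\begin{lemma}[First fold]\label{lem:fold1}
We have $b\in\{a+1,a+2\}$, and the next merges create $Q_0,\dots,Q_\ell$. Let $j<\ell$. Every bridge that leaves $Q_j$ is crossing, and $Q_j$ and $Q_{j+1}$ have both crossing bridges or neither. A single adjacent to $Q_j$ is adjacent to all four of its vertices.
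\end{lemma}

\begin{proof}
If $b\ge a+3$, then $P_{a-1}$, $P_{a+1}$ and $P_{b-1}$ all have odd coefficients in $\Delta(P_a,P_b)$, which is not admissible. For $j<\ell$, both $P_{a-j-1}$ and $P_{b+j+1}$ have odd coefficients in $\Delta(P_{a-j},P_{b+j})$. So this difference is $\pm(P_{a-j-1}-P_{b+j+1})$, with the minus sign if both crossing bridges exist and the plus sign if neither does. Every other unmerged pair and every single has the same coefficient in both rows. Such a pair is not bridged to $Q_j$, as it would have two bridges. Bridges from $Q_j$ to an earlier $Q_i$ are covered by the statement for $i$.
\end{proof}

If $b=a+2$, we write $M=P_{a+1}$ and $\mu=M$. If $b=a+1$, then $M$ does not exist and we put $\mu=Q_0$. In both cases, $\mu$ is the contribution to $N(Q_0)$ of the path edges between positions $a$ and $b$.

The case $\ell=a-1$ is treated in Lemma~\ref{lem:heada}. Otherwise the chain folds again. A \emph{sextet} is a class of the form $P_i\cup Q_j$.

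\begin{lemma}[Second fold]\label{lem:fold2}
Let $\ell<a-1$. At some stage, the newest class is a sextet $K=P_k\cup Q_j$ with $j=0$ or $k=j=1$. The other classes are singles, $P_1,\dots,P_{k-1}$, $M$ if it exists, $Q_0$ if $j=1$, and a sequence $R_1,\dots,R_r$ with $r\ge0$, the \emph{tail}. With $R_0=K$, the following hold.
\begin{enumerate}
\item If $r\ge1$, then $R_r$ is one of the following:
\begin{itemize}
\setlength\itemsep{0em}
\item a \emph{final sextet}, with row $R_{r-1}+R_r$;
\item a \emph{light triple} $T$, with row $2R_{r-1}+e(T)$, where $e(T)$ is $0$, $2T$ or a sum of singles;
\item a \emph{heavy triple} $T$, with row $4R_{r-1}$.
\end{itemize}
\item For $1\le i<r$, the class $R_i=P_{k+i}\cup Q_{j+i}$ has row $R_{i-1}+R_{i+1}+\eps_iR_i$, where $\eps_i\in\{0,1\}$ records its rungs. If $R_{i+1}$ is a heavy triple, its coefficient is $2$ instead.
\item Let $\Rh$ be $K$ if $r=0$, $2T$ if $R_1$ is a heavy triple, and $R_1$ otherwise. Then
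\[N(P_k)=\Rh+y+\begin{cases}2Q_0&(k=1)\\P_{k-1}&(k\ge2),\end{cases}\qquad
N(Q_j)=\Rh+x+\begin{cases}Q_0&(j=1)\\P_1+\mu&(j=0).\end{cases}\]
Here $x$ is loose, and $y$ is loose or equals $2P$ for a pair $P$ bridged to $P_k$.
\item If $r=0$, there are two possibilities. In a \emph{plain turn}, $P_m$ has a rung, $P_{a-j}$ has none, and $K$ has an even coefficient in $x$. In a \emph{bridged turn}, $j=0$, $P_a$ has a rung, $P_m$ has none and is bridged to $P_k$, and $(x,y)=(K,2K)$. Only a bridged turn has $y=2K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $c=a-\ell\ge2$, so that $Q_\ell=P_c\cup P_m$. In $\Delta(P_c,P_m)$, the pair $P_{c-1}$ has coefficient $1$, or $-1$ if it is bridged to $P_m$. Apart from it, only $Q_\ell$ and singles can have odd coefficients. So $P_{c-1}$ is merged with $Q_\ell$ or with a single $s$, and as in Lemma~\ref{lem:fold1}, no other unmerged pair is bridged to $Q_\ell$. The four possibilities are as follows.
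\begin{center}
\begin{tabular}{lll}
\toprule
 & no bridge $P_{c-1}P_m$ & bridge $P_{c-1}P_m$\\
\midrule
merged with $Q_\ell$ & rung at $P_m$, not at $P_c$ & rung at $P_c$, not at $P_m$\\
merged with $s$ & $s$ joined to $P_m$, not to $P_c$ & $s$ joined to $P_c$, not to $P_m$\\
\bottomrule
\end{tabular}
\end{center}
In the first line, put $d=c-1$. In the second, put $T=P_{c-1}\cup\{s\}$ and $d=c-2$. By Lemma~\ref{lem:fold1}, $s$ has no neighbour in $Q_j$ for $j<\ell$. In $\Delta(P_{c-1},s)$, the coefficient of $Q_\ell$ is $1$ with the bridge and $-1$ without it. If $c=2$, then $Q_0\ne Q_\ell$ would have coefficient $2$. Hence $d\ge1$, the coefficient of $P_d$ is odd, and $\Delta(P_{c-1},s)=\pm(P_d-Q_\ell)$. With the bridge, $s$ is joined to $P_d$ and $T$ is heavy. Without it, $s$ is not joined to $P_d$, and the rest of the row is common to $P_{c-1}$ and $s$. This rest contains no unmerged pair, since that pair would have degree at least $5$. So $T$ is light.

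In all four cases, the sextet $P_d\cup Q_\ell$ is now created. Suppose inductively that a sextet $K=P_k\cup Q_j$ is the newest class and that the earlier sextets, followed by $T$ if it exists, form a tail as in (1) and (2). The rows of $P_k$ and $Q_j$ are as in (3), except that for $j\ge1$ the last summand of $N(Q_j)$ is $Q_{j-1}$ or, with crossing bridges, $3Q_{j-1}$.

If $k=1$ and $j\ge2$, then $\Delta(P_k,Q_j)$ has coefficient $2$ at $Q_0$ and an odd one at $Q_{j-1}$, which is not admissible. If $k\ge2$ and $j\ge1$, it has coefficient $1$ at $P_{k-1}$ and an odd one at $Q_{j-1}$. Then there are no crossing bridges to $Q_{j-1}$, we have $x=y$, and $P_{k-1}\cup Q_{j-1}$ is created next. The common value $x=y$ is loose and contains no single, which would have six neighbours. It is not $2K$, since $y=2K$ requires the bridge $P_{c-1}P_m$ and a rung at $P_c$, and then $K$ has an odd coefficient in $x$. So $x=y\in\{0,K\}$. If $K$ is the first sextet and $T$ does not exist, then $P_c$ has no rung and $x=y=0$. Thus $K$ joins the tail.

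The induction stops when $j=0$ or $k=j=1$. In the latter case there are no crossing bridges to $Q_0$, because $P_a$ has no bridge. Statement (4) is the first line of the table: with the bridge we have $d\ge2$, and we have just excluded $\ell\ge1$.
\end{proof}

Let $w=\eps_1\dots\eps_{r-1}$. In the terms of Table~\ref{tab:tails}, a final sextet gives the tail $\tl{I}(w)$, a light triple with $e(T)=0$ or $2T$ gives $\tl{II}(w)$ or $\tl{III}(w)$, and a heavy triple gives $\tl{IV}(w)$. In the tail $\tl{V}$, we have $r=1$ and $e(T)$ is one single of degree $3$.

\section{Long-Refinement Graphs with Maximum Degree at most 4}\label{sec:max4}

\subsection{Tails}

We begin with three situations that recur.

\begin{lemma}[Absorption]\label{lem:absorb}
Let the newest class $E$ have parts $A$ and $B_0$ with $N(A)=gE$. The merge sequence can be completed validly if and only if the other classes can be ordered as $B_1,\dots,B_q$, with $q\ge0$, so that
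\begin{itemize}
\setlength\itemsep{0em}
\item for $i<q$, the class $B_i$ has degree $g$ and is adjacent to $B_{i+1}$ but to no later class, and
\item the \emph{last} class $B_q$ has a degree other than $g$.
\end{itemize}
\end{lemma}

\begin{proof}
When a class $B$ has just been added to $E$, the difference is $gE-N(B)$. It is admissible exactly if $B$ has degree $g$ and is adjacent to exactly one other class, which is then added to $E$.
\end{proof}

In particular, no single with four neighbours in $E$ can be absorbed when $g=4$.

\begin{lemma}\label{lem:dead}
Let $r\ge1$ and $\Rh=R_1$. Suppose that a class $E\supseteq K$ of degree $4$ has all its neighbours in $E\cup B\cup R_1$, where $B\neq E$ has row $4E$. Then the next merge does not unite $B$ and $R_1$.
\end{lemma}

\begin{proof}
Otherwise $4E-N(R_1)$ is admissible, so $R_1$ has degree $4$ and its neighbours outside $E$ lie in one class. By Lemma~\ref{lem:fold2}, $R_1$ is a light triple with $e(T)=2T$. Then $E\cup B\cup T$ is closed and $4$-regular, contrary to (F3).
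\end{proof}

\begin{lemma}\label{lem:twins}
Let the newest class $Z$ have parts $A$ and $B$ with rows $2E+e(A)$ and $2E+e(B)$, where the class $E\neq Z$ is adjacent to no single.
\begin{enumerate}
\item Let $A=M$, let $B$ be a single $\sigma$, and let the remaining classes be singles, tail classes and possibly $P_1$. Then $Z$ is merged with a single $\eta$. Either this happens next and $\eta$ is adjacent to exactly one of $M$ and $\sigma$, or it happens after the creation of a class $D=\{\xi,\zeta\}$ adjacent to $Z$, and $\eta$ is adjacent to all or none of $Z$.

If $\eta$ is not joined to a class $P_1$, then $D$ exists, $\xi$ and $\eta$ are joined to $M$, and $\sigma,\zeta,\eta$ form a triangle. In this case $Z\cup\{\eta\}$ is merged with $E$ next and then has row $3E+D$.
\item Let $A=T$, let $B$ have at most two vertices or be adjacent to no single, and let the remaining classes be singles. Then $e(B)=B$, and $e(T)$ is one single $\eta$ of degree $3$. The next two merges add $\eta$ and $E$ to $Z$.
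\end{enumerate}
\end{lemma}

\begin{proof}
The difference $e(A)-e(B)$ involves only $Z$ and singles. So either $Z$ is merged with a single $\eta$ adjacent to exactly one part, or two singles are merged, $\xi$ adjacent to $A$ and $\zeta$ adjacent to $B$. In the second case, $Z$ has coefficient $|A|-|B|>0$ in $\Delta(\xi,\zeta)$, and $D=\{\xi,\zeta\}$ has coefficient $0$. In (1), the coefficient of $Z$ is $1$, while those of $P_1$ and $T$ are multiples of $2$ and $3$. So in both (1) and (2), the negative class is a single $\eta$ adjacent to $\zeta$, and $|A|=|B|+1$. As $\eta$ did not occur in $\Delta(A,B)$, it is adjacent to all or none of $Z$.

In either case, $E$ has coefficient $2$ in $\Delta(Z,\eta)$. So in some class, $\eta$ has exactly two more neighbours than a vertex of $Z$. This class is not a single, a tail class or $D$. Suppose that it is not $P_1$. Then it is $Z\cup\{\eta\}$, and $\eta$ is adjacent to $Z$. By (F2), every vertex of $Z$ has a neighbour in $Z\cup\{\eta\}$, so $\eta$ has at least three neighbours in $Z$.

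In (1), $\eta$ is thus adjacent to all of $Z$, so $D$ exists. This accounts for all edges at $M$, $\sigma$ and $\eta$, and $\Delta(Z,\eta)=2E-2Z$.

In (2), $D$ cannot exist, since $\eta$ would have five neighbours in $Z$. So $\eta$ is adjacent to $T$ and not to $B$, and each vertex of $Z$ has exactly one neighbour in $Z\cup\{\eta\}$. Hence $B$ contains an edge, and no single is adjacent to both $T$ and $B$, for it would have five neighbours. Therefore $e(T)=\eta$ and $e(B)=B$, the degree of $\eta$ is $3$, and $\Delta(Z,\eta)=2E-2Z$.
\end{proof}

Every head in Table~\ref{tab:heads} leads to the situation of the next lemma.

\begin{lemma}[Tails]\label{lem:tail}
Let $r\ge1$ and $g\in\{3,4\}$. Let the newest class $E\supseteq K$ have parts with rows
\[(g-1)E+R_1\qquad\text{and}\qquad(g-1)E+W,\]
where $W=E$, or $W$ is a class with at most two vertices and row $2E+e(W)$. Let all classes other than $E$, $W$ and the tail classes be singles. The merge sequence can be completed validly if and only if $G$ consists of $E$, $W$ and a tail from the line of Table~\ref{tab:heads} given below.
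\begin{center}
\begin{tabular}{cccc}
\toprule
 & $W=E$ & $e(W)=0$ & $e(W)=W$\\
\midrule
$g=3$ & line 1 & line 2 & impossible\\
$g=4$ & line 3 & line 4 & line 5\\
\bottomrule
\end{tabular}
\end{center}
\end{lemma}

\begin{proof}
If $W=E$, then $R_1,\dots,R_r$ are absorbed in this order by Lemma~\ref{lem:absorb}. If $T$ were adjacent to a single, there would be exactly one such single, and $g=3$. Having three neighbours in $T$, this single would be last with degree $3$, or not last with degree $4$, and both are forbidden. So $R_r$ is last, its degree is not $g$, and $R_1,\dots,R_{r-1}$ have degree $g$. This gives lines 1 and 3.

Now let $W\ne E$, and let $D$ denote the class containing $W$, so that $N(E)=(g-1)E+D$ and $N(D)=2E+e(D)$. The tail classes are consumed in rounds of three steps. In step 1, $R_i$ is merged with $D$ while $R_{i-1}\subseteq E$. In step 2, it is merged with $E$ while $R_{i-1}\subseteq D$. In step 3, which only occurs for $g=3$, it is merged with $E$ while $R_{i-1}\subseteq E$. We start with step 1 for $R_1$. Subtracting $N(D)$ or $N(E)$ from $N(R_i)$ gives the following differences, all of which must be admissible when they occur.
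\begin{center}\small
\begin{tabular}{llll}
\toprule
$R_i$ & step 1 & step 2 & step 3\\
\midrule
ordinary sextet & $R_{i+1}-E+\eps_iD-e(D)$ & $R_{i+1}+(\eps_i+1-g)E$ & $R_{i+1}-D+(\eps_i-1)E$\\
sextet before heavy $T$ & $2T-E+\eps_iD-e(D)$ & $2T+(\eps_i+1-g)E$ & $2T-D+(\eps_i-1)E$\\
final sextet & $D-E-e(D)$ & $(2-g)E$ & $-D$\\
light triple & $e(T)-e(D)$ & $D+e(T)+(1-g)E$ & $e(T)-D$\\
\bottomrule
\end{tabular}
\end{center}
An ordinary sextet passes step 1 exactly if $e(D)=\eps_iD$, step 2 exactly if $g=3$ and $\eps_i=1$, and step 3 exactly if $\eps_i=1$. Each time, the next step of the cycle follows. The remaining entries give the possible ends.
\begin{itemize}
\setlength\itemsep{0em}
\item A sextet before a heavy triple passes only step 2. Then $T$ is merged with $E$, so $g=4$ and $\eps_i=1$. Now $\Delta(T,E)=E-D$, and the last merge follows.
\item A final sextet passes only step 1, with $e(D)=0$. The last merge follows.
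\item For a light triple in step 1, Lemma~\ref{lem:twins}(2) gives $e(D)=D$ and $e(T)=\eta$. The last merge unites $E$ with a class of degree $3$, so $g=4$.
\item A light triple passes step 2 exactly if $e(T)=2T$ and $g=4$. The last merge follows.
\item For a light triple in step 3, $e(T)$ is a single, which is merged with $D$. Its degree is at least $3$ and that of $D$ is at most $3$. This yields a closed $3$-regular set, contrary to (F3).
\end{itemize}
For $g=3$, only the final sextet can end the tail, which gives line 2. For $g=4$, the tail ends in step 1 or 2 of the first round, which gives lines 4 and 5.
\end{proof}

\subsection{Heads}

The cases $\ell=a-1$ and $k=j=1$ share one step. In both, $\ell\ge1$ and $N(Q_0)=P_1+Q_1+\mu+x_0$, where $x_0$ is $0$, $Q_0$, or a single $\sigma_0$ with row $4Q_0$.

\begin{lemma}\label{lem:step}
Let the newest class $K$ have a part containing $P_1$ with row $2Q_0+\Rh+y$ and the part $Q_1$ with row $Q_0+\Rh+x$, where $x$ and $y$ are loose. Let $N(Q_0)=2K+q$, where $q=\mu+x_0$. Then $y\in\{0,K\}$, and either $x=y+K$, or $x=y+\sigma$ for a single $\sigma$ and $q=2Q_0$. After $\sigma$, if present, has been added to $Q_0$, the classes $K$ and $Q_0$ are merged into a class $E$. Its parts have rows $2E+\Rh+y$ and $2E+q$.
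\end{lemma}

\begin{proof}
The difference is $Q_0+y-x$, so $x-y$ is $K$ or a single $\sigma$. The sum $y$ has at most one term. It is not a single, which would also occur in $x$ and have at least six neighbours. If $x-y=\sigma$, then $N(\sigma)=4K$, and $\Delta(\sigma,Q_0)=2K-q$ forces $q=2Q_0$.
\end{proof}

\begin{lemma}\label{lem:heada}
If $\ell=a-1$, then $G$ is in block (a) of Table~\ref{tab:rest}.
\end{lemma}

\begin{proof}
Here $\ell\ge2$, and $Q_0$ has coefficient $2$ in $\Delta(P_1,P_{b+\ell})$. So no coefficient is odd, $b+\ell=m$, and $P_m$ has two more neighbours than $P_1$ in some class. Since $P_1$ has no bridge, Lemma~\ref{lem:fold1} leaves only a bridge from $P_m$ to $M$. Thus $M$ is merged with $Q_0$, and
\[\Delta(Q_0,M)=Q_1-Q_\ell+x_0-Q_0.\]
Hence $x_0=Q_0$, and $K=Q_1\cup Q_\ell$ is created next. Its parts have rows $2Q_0+Q_{\ell-1}+y$ and $Q_0+\kappa Q_2+x$, with $x,y$ loose and $\kappa\in\{1,3\}$. As $Q_0$ has coefficient $1$ in their difference, we get $\ell\in\{2,3\}$ and $\kappa=1$.

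Lemma~\ref{lem:step} now applies with $\Rh=Q_2$ and $q=2Q_0$, and is followed by absorption with $g=4$. If $\ell=2$, then $K$ is last, so $y=0$. If $\ell=3$, then $K$ is not last, so $y=K$. In that case $Q_2$ is adjacent to no single, so it is last and has degree $2$ or $3$. The two choices for $x$ give the six graphs.
\end{proof}

In the remaining lemmas we have $\ell<a-1$ and use the notation of Lemma~\ref{lem:fold2}.

\begin{lemma}\label{lem:headb}
If $k=j=1$, then $G$ is in Table~\ref{tab:heads} or in block (b) of Table~\ref{tab:rest}.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:step}. If $r=0$, the turn is plain, so $(y,x)$ is $(0,\sigma)$ or $(K,2K)$. Absorption follows, with $g=3$ or $g=4$, respectively. In the first case, $Q_0$ has degree $4$ and is last, which gives $00_\sigma\Y\Y1_\sigma$. In the second, either $Q_0$ is last and $q=Q_0$, or $q=M+Q_0$. Then either $M$ is last, or it has a rung and one adjacent single. That single is last, since otherwise it would be adjacent to two further singles. This gives the rest of block (b).

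If $r\ge1$, the difference is $\Rh+y-q$. For $\Rh=2T$, we get $q=2E$, and $E\cup T$ is closed and $4$-regular. So $\Rh=R_1$ and $q=y+W$ for a class $W$. By Lemma~\ref{lem:dead}, $W\ne\sigma_0$, so $W$ is $E$ or $M$ and Lemma~\ref{lem:tail} applies. For $y=0$, we have $x=K$ and obtain the first heads of lines 1 and 2. For $y=K$ and $x=2K$, we obtain the first heads of lines 3, 4 and 5. For $y=K$ and $x=K+\sigma$, we obtain the second head of line 3.
\end{proof}

From now on $j=0$. By the degree bound, $x$ is $0$, $K$, or a single $\sigma_0$ with row $4K$.

\begin{lemma}\label{lem:k1}
If $j=0$ and $k=1$, then $G$ is in Table~\ref{tab:heads}.
\end{lemma}

\begin{proof}
As $a\ge3$, we have $r\ge1$. The difference is $K+y-\mu-x$, where $y$ is $0$, $K$ or a single $\sigma$.

Let $\mu=K$. Then $x$ and $y$ are distinct and non-zero, and $\Rh=R_1$. If $y=\sigma$, the row of $\sigma$ is $2K$ plus singles, and $\sigma$ is merged with $\sigma_0$ or $K$. The next difference is $2K$ or $R_1+K$, minus singles, which is not admissible. So $(y,x)=(K,\sigma_0)$. After $\sigma_0$ is merged with $K$, Lemma~\ref{lem:tail} applies with $g=4$ and $W=E$. This is the third head of line 3.

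Let $\mu=M$. Then $M$ is the negative class, so $x=y\in\{0,K\}$ or $(y,x)=(\sigma,K)$. In the first case, $K$ and $M$ are merged into a class $E$, with difference $\Rh+y-e(M)$. No class occurs twice in $e(M)$. So $\Rh=R_1$ and $e(M)=y+W$, where $W$ is a single, or $W=E$ and $y=0$. Lemma~\ref{lem:tail} gives the second heads of lines 1, 2 and 4. In the second case, $\sigma$ is merged with $M$. As $P_1$ is no longer a class of its own, Lemma~\ref{lem:twins}(1) leads to Lemma~\ref{lem:tail} with $g=4$ and $W=\{\xi,\zeta\}$. This gives the last heads of lines 4 and 5.
\end{proof}

\begin{lemma}\label{lem:k2}
If $j=0$ and $k=2$, then $G$ is in block (c) of Table~\ref{tab:rest}.
\end{lemma}

\begin{proof}
Write $N(P_1)=3K+z$. The difference is $y-\mu-x$, where $y$ is loose or $2M$. Its positive class is $K$, $M$ or a single $\sigma$ joined to $P_2$, and its negative class is $K$, $M$ or $\sigma_0$. If $M$ exists, it has an odd coefficient and is one of the two. The choice $K,\sigma_0$ would need $y=2K$, which forces $x=K$. The choice $M,\sigma_0$ makes both rows $4K$, so the next difference is zero. Two cases remain.

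\smallskip
\emph{Case 1: $K$ is merged with $B\in\{M,\sigma\}$.} Then $x\in\{0,K\}$. Writing $N(B)=2K+f$, we have
\[\Delta(K,B)=P_1+\Rh+x-K-f.\]
If $r\ge1$, the positive class is $R_1$. So $B$ is a single joined to $P_1$, and $\Rh+x=R_1+K$. Now $P_1$ has row $4K$ and is merged with $R_1$, contrary to Lemma~\ref{lem:dead}.

So $r=0$ and the difference is $P_1+x-f$. Here $x=K$ means a bridged turn, in which $B=M$ and $M$ has no bridge. Hence either $x=0$ and $f=K$, or $f=x+\tau$ for a single $\tau$. In the former case, $P_1$ is absorbed with $g=3$. It must be last and have a rung, which gives $11\X1\Y$.

In the latter case, $L=P_1\cup\{\tau\}$ is created. With $N(\tau)=|B|\,K+f'$, its difference is $(3-|B|)K+z-f'$. If $\tau$ is not joined to $P_1$, the negative class is a single whose row is $L$ plus singles. Merging it with $K$ gives a difference with coefficient at least $2$ at $K$ and only singles as negative classes, which is not admissible. So $\tau$ is joined to $P_1$. Then $L$ has coefficient $-1$, so $B=M$, and the last merge unites $K$ and $L$. As $L$ has degree $4$, we have $x=0$, which gives $0_\tau1\X0_\tau\Y$.

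\smallskip
\emph{Case 2: $\sigma$ is merged with $\sigma_0$ or $M$.} We first show that $K$ and $P_1$ are merged at a stage where
\begin{equation}\label{eq:k2}
N(P_1)=3K+Z,\qquad N(K)=K+Z+\Rh+x'
\end{equation}
for a class $Z$ and some $x'\in\{0,K\}$. With $\sigma_0$, we have $\mu=K$, and $\Delta(\sigma_0,\sigma)=4K-N(\sigma)$ forces $\sigma$ to be joined to $P_1$. Then \eqref{eq:k2} holds for $Z=\{\sigma,\sigma_0\}$.

With $M$, we have $y=\sigma+x$ and $x\in\{0,K\}$. If $\sigma$ were joined to $P_1$, the difference would be $2P_1-e(M)$ with no class occurring twice in $e(M)$. So it is not, and Lemma~\ref{lem:twins}(1) applies. If $\eta$ were not joined to $P_1$, then $K$ would be merged with a class of row $3K+D$, with difference $P_1+\Rh+x-2K-D$. This needs $\Rh+x=2K$, hence a bridged turn, contrary to $y=\sigma+x$. So $\eta$ is joined to $P_1$, and \eqref{eq:k2} holds for $Z=M\cup\{\sigma,\eta\}$.

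By \eqref{eq:k2}, $\Delta(K,P_1)=\Rh+x'-2K$. So $r\ge1$, and $R_1$ is merged with $K$, with difference $N(R_1)-3K-Z$. The degree bound shows that $R_1$ is not adjacent to $Z$. Thus $Z$ is the negative class and $R_1$ has at least three neighbours in the newest class. Therefore $R_1$ is a heavy triple or a light one with $e(T)=2T$, and $Z$ is absorbed next with $g=4$.

This excludes $Z=\{\sigma,\sigma_0\}$, which has row $4K$. So $Z$ has four vertices, and it is adjacent to no single. Being joined to $P_1$, the vertex $\eta$ is not adjacent to all of $M\cup\{\sigma\}$. If $D$ existed, $Z$ would thus have row $2K+D$ and could not be absorbed. So $Z$ is last and its degree is not $4$. Hence $\eta$ is adjacent to $\sigma$ rather than to $M$, and $M$ has a rung. The two kinds of triple give the two graphs of order $15$.
\end{proof}

\begin{lemma}\label{lem:k3}
If $j=0$ and $k\ge3$, then $G$ is in Table~\ref{tab:heads} or in block (d) of Table~\ref{tab:rest}.
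\end{lemma}

\begin{proof}
The difference is $P_{k-1}-P_1+y-\mu-x$, so $y=\mu+x$ and $L=P_1\cup P_{k-1}$ is created. Since $M$ has an even coefficient in $y$, we have $\mu=K$. Since no single has six neighbours, $(y,x)=(K,0)$ unless the turn is bridged.

Write $N(P_1)=2K+P_2+z$ and $N(P_{k-1})=K+P_{k-2}+z'$. For $k\ge5$, the three classes $K$, $P_2$ and $P_{k-2}$ have odd coefficients in the difference. So $k\in\{3,4\}$, the difference is $K+z-z'$, and $z'-z$ is $L$ or a single $\sigma$. In the latter case, $\Delta(K,\sigma)$ has coefficient $-1$ at $L$ and positive part $\Rh+K+x$, which is not admissible. So $z'=z+L$, and $z$ is $0$ or a single adjacent to all of $L$. Now $K$ and $L$ are merged into a class $E$ whose parts have rows
\[2E+\Rh+x\qquad\text{and}\qquad 2E+P_2+z.\]
Note that $P_2$ denotes $E$ if $k=3$.

If $r\ge1$, then $x=0$, and admissibility forces $z=0$ and $\Rh=R_1$. Lemma~\ref{lem:tail} with $g=3$ and $W=P_2$ gives the third heads of lines 1 and 2.

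If $r=0$, absorption follows, with $g=3$ for a plain turn and $g=4$ for a bridged one. A single in $z$ would force $g=4$ and could not be absorbed, so $L$ has degree $3$. If $g=4$, then $L$ is last and $k=3$, which gives $010_*\Y\X_*$. If $g=3$, then $L$ is not last and $k=4$. Either $P_2$ is last, or it is joined to one single $\sigma$. Either $\sigma$ is last, or it has one further neighbour $\tau$. Finally, $\tau$ is last, since otherwise it would be adjacent to two further singles. These are the other three graphs of block (d).
\end{proof}

\section{The Classification}\label{sec:class}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:fold2}, Lemmas~\ref{lem:heada} to \ref{lem:k3} cover all cases, so every long-refinement graph of maximum degree at most $4$ is listed.

Conversely, take a listed graph. Creating $P_m,\dots,P_1$ gives admissible differences by Notation~\ref{not:strings}. Along the branch of the analysis in which the graph was found, every later difference was computed from the rows, and the conditions imposed make it admissible, or non-zero at the last merge. So that branch is a valid merge sequence, and Lemma~\ref{lem:rule} applies.

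The valid merge sequence is determined by the graph, and it determines the branch and the string. Hence different entries are non-isomorphic.
\end{proof}

The following are the parts of the classification in \cite{KdM25} that hold as stated there (Theorems 7.1, 7.3 and 7.6 and Corollary 7.2).

\begin{corollary}
No long-refinement graph has degree set $\{1,2\}$ or $\{1,4\}$, and exactly one has degree set $\{1,3\}$. Those with degree set $\{2,3\}$ are the graphs of Kiefer and McKay, namely $0011\X\Y$, $00_\sigma11\X\Y$, and the nine families with tails $\tl{I}$ and $\tl{II}$ in lines 1 and 2 of Table~\ref{tab:heads}. None of them has order $n\ne12$ with $n\bmod18\in\{6,12\}$.
\end{corollary}

\begin{proof}
This is read off the tables. To obtain the strings of \cite{KM20,KdM25}, replace the first letter by $\mathrm S$, each $\Y$ by $\X$, and every other letter by the degree of its pair minus $2$. Then give the subscript $2$ to the pair joined to the additional vertex, if there is one. The even orders that occur are $12$, $6h+14$, $6h+16$ and $18h+18$ for $h\ge0$.
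\end{proof}

Complementing a graph changes only the sign of each difference. So Theorem~\ref{thm:main} also classifies the long-refinement graphs of minimum degree at least $n-5$, as observed in \cite{KdM25}.

\paragraph*{The degree sets $\{2,4\}$ and $\{3,4\}$}
Counting suffices to see that the lists in \cite{KdM25} are incomplete. Theorem~7.4 there names $12$ graphs with degrees $2$ and $4$, while our tables contain $19$. Theorem~7.5 names $8$ individual graphs with degrees $3$ and $4$, together with families whose orders are odd and at least $13$. Our tables contain $11$ such graphs of even order or of order $11$.

For a direct check, take $01\Y0_*\Y10_*$, which has $14$ vertices. The first iteration separates $P_3\cup P_4\cup P_5$, of degree $4$, from the vertices of degree $3$. The next five iterations separate
\[P_1\cup P_7\text{ from }P_2\cup P_6,\quad P_4\text{ from }P_3\cup P_5,\quad P_1\text{ from }P_7,\quad P_2\text{ from }P_6,\quad P_3\text{ from }P_5.\]
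Then $P_1,\dots,P_7$ split one at a time, for a total of $13$ iterations. This graph has $\ell=a-1$. That case is ruled out in the proof of \cite[Lemma 5.9]{KdM25}, where the pair $P_{a+1}$ is overlooked.

\section{Conclusion}

We have determined all long-refinement graphs of maximum degree at most $4$ from one rule on differences of rows. The rule and the chain of pairs do not depend on the degree bound. The bound serves to limit bridges and the edges at singles, and these are what a classification for larger degrees would have to control. In particular, our result leaves open whether larger degrees yield long-refinement graphs for the orders that Table~\ref{tab:heads} and Table~\ref{tab:rest} miss.

\end{document}
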